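\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\P}{\mathbb{P}}\renewcommand{\k}{\mathrm{k}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}\newcommand{\F}{\mathbb{F}}\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fsl}{\mathfrak{sl}}
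\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Autz}{Aut^{\circ}}
\DeclareMathOperator{\Bir}{Bir}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rad}{Rad}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}

\title[Maximal connected subgroup schemes of Cremona groups]
{Maximal connected subgroup schemes of Cremona groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study connected group schemes, not necessarily smooth, acting birationally on projective space over an algebraically closed field of characteristic $p>0$. For $p\geq5$, we classify the maximal ones in the plane: they are the groups of Enriques, together with one non-reduced group scheme of Witt type when $p=5$. For every restricted simple Lie algebra in characteristic $p\geq5$, we compute the least dimension of a variety on which it acts, and show that a rational variety attains it. Finally, for every odd $p$, we construct maximal connected subgroup schemes of a Cremona group which are finite and depend on arbitrarily many parameters. For $p=3$, they already occur in the plane.
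\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
We work over an algebraically closed field $\k$ of characteristic $p>0$.
By a theorem of Enriques~\cite{Enr93}, valid in every characteristic (see~\cite{Dem70,Fon}), every smooth connected algebraic subgroup of $\Bir(\P^2)$ is conjugate to a subgroup of $\Autz(S)$, where $S=\P^2$ or $S=\F_a$ with $a\neq1$. These groups are maximal among the smooth connected ones. In dimension three, the corresponding classification is known in characteristic zero (see~\cite{BFT}). Blanc and Terpereau~\cite{BT} began its study in characteristic $p$. They found continuous families of $\P^1$-bundles, which they expect to give continuous families of maximal subgroups.

These classifications concern smooth groups, and so keep only the reduced part of an automorphism group scheme. In characteristic $p$, that part can be trivial even when there are many vector fields. Moreover, there are simple group schemes, those of Cartan type, with no smooth counterpart. We consider here the problem of Enriques for all connected group schemes. We solve it in the plane for $p\geq5$, determine where each restricted simple Lie algebra first appears in the tower of Cremona groups, and show that maximal subgroup schemes can have moduli of unbounded dimension even when they consist of a single point.

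\subsection{Main results}

\begin{definition}
A \emph{subgroup scheme of $\Bir(X)$} is a group scheme of finite type over $\k$ with a rational action on the variety $X$ whose scheme-theoretic kernel is trivial. A connected subgroup scheme is \emph{maximal} if it is not strictly contained in another connected subgroup scheme.
\end{definition}

Write $\O(m)=\k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$ and $W(m)=\Der\O(m)$. The automorphism group scheme $G_W$ of $\O(1)$ consists of the substitutions
\[
x\longmapsto a_0+a_1x+\dots+a_{p-1}x^{p-1},\qquad a_0^p=0,\quad a_1\text{ invertible}.
\]
It is connected and non-reduced, and its Lie algebra is the Witt algebra $W(1)$. For $p\geq5$, it acts faithfully on the variety $Y_W\simeq\A^{p-3}$ of conjugates of the subalgebra $\langle\partial,x\partial,x^2\partial\rangle$.

\begin{theoremA}[see Section~\ref{sec:proofA} for the proof]\label{thA}
Assume that $p\geq5$. A connected subgroup scheme of $\Bir(\P^2)$ is maximal if and only if it is conjugate to one of the following:
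\begin{enumerate}
\item $\Aut(\P^2)$;
\item $\Autz(\F_a)$, with $a=0$ or $a\geq2$;
\item the group scheme $G_W$ acting on $Y_W\simeq\A^2$, when $p=5$.
\end{enumerate}
\end{theoremA}

The third case is the first instance of a general phenomenon. For $p\geq5$, a simple Lie algebra admitting a $p$-map is classical, or one of the Cartan type algebras $W(m)$, $S(m)$, $H(2m)$, $K(2m+1)$, or the Melikyan algebra $M$ (see Section~\ref{sec:simple}). Each is the Lie algebra of a simple group scheme of height one.

\begin{theoremA}[see Section~\ref{sec:proofB} for the proof]\label{thB}
Assume that $p\geq5$, and let $\g$ be a simple Lie algebra admitting a $p$-map. The following are equivalent:
\begin{enumerate}
\item $\g$ is isomorphic to a Lie algebra of rational vector fields on some variety of dimension $n$;
\item the group scheme of height one with Lie algebra $\g$ is a subgroup scheme of $\Bir(\P^n)$;
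\item $n\geq\mu(\g)$, where $\mu(\g)$ is given below, with $\epsilon=1$ if $p\mid m+2$ and $\epsilon=0$ otherwise.
\end{enumerate}
\[
\begin{array}{c|cccccccc}
\g&A_r&B_r,C_r\ (r\geq2)&D_r\ (r\geq4)&G_2&F_4&E_6&E_7&E_8\\\hline
\mu(\g)&r&2r-1&2r-2&5&15&16&27&57
\end{array}
\]
\[
\begin{array}{l|l|l}
\g&\dim\g&\mu(\g)\\\hline
W(1)&p&p-3\\
W(m),\ m\geq2&mp^m&p^m-p\\
S(m),\ m\geq3&(m-1)(p^m-1)&p^m-2p\\
H(2m),\ m\geq1&p^{2m}-2&p^{2m}-p^{2m-1}-p-1\\
K(3)&p^3&p^3-2p^2\\
K(2m+1),\ m\geq2&p^{2m+1}-\epsilon&p^{2m+1}-p^{2m}-p-\epsilon\\
M\ (p=5)&125&99
\end{array}
\]
\end{theoremA}

An action in the least possible dimension is hard to enlarge. For the Hamiltonian algebra $H(2)$ there are nevertheless many such actions, and this leads to our last result.

\begin{theoremA}[see Section~\ref{sec:proofC} for the proof]\label{thC}
Assume that $p$ is odd, and set $n=p^2-2p-1$. Let $\g=H(2)$ if $p\geq5$, and $\g=\mathfrak{psl}_3$ if $p=3$. Then $\Bir(\P^n)$ contains maximal connected subgroup schemes which are finite, and whose Lie algebra has $\g$ as its unique minimal ideal.

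Such subgroup schemes can be attached to the points of affine spaces of arbitrarily large dimension, in such a way that each conjugacy class accounts for a subset of dimension at most $\dim\Aut(\g)$.
\end{theoremA}

\begin{remark}
The list of Enriques is therefore the list of maximal connected subgroup schemes of $\Bir(\P^2)$ if and only if $p\geq7$. For $p=3$, Theorem~\ref{thC} applies with $n=2$. For $p=2$, the group $\Autz(\F_2)$ is not maximal: the cone $\{xy=z^2\}\subset\P^3$ carries the vector field $w\partial_z$, which moves the vertex.
\end{remark}

\subsection{Brief overview of the proof}
Section~\ref{sec:prelim} gives two ways of enlarging a group scheme and introduces the generic stabilizer of a Lie algebra of vector fields.

In Section~\ref{sec:min}, we observe that the graded algebra associated with this stabilizer is normalized by the negative part of a Cartan type algebra. This bounds the dimension from below by the least codimension of a proper graded subalgebra containing the negative part, which we compute. Rational varieties attaining the bound are obtained by slicing a homogeneous space.

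Section~\ref{sec:plane} treats the plane, according to the type of a minimal submodule of the adjoint representation. Section~\ref{sec:finite} shows that a sufficiently general slice for $H(2)$ has a finite maximal group scheme.

\subsection{Comparison with earlier work}
The closest earlier result is due to Schr\"oer and Tziolas~\cite{ST}. They introduced the foliation rank and classified the Frobenius kernels of automorphism group schemes of rank at most one; see also~\cite{ST26}. In particular, they showed that $W(1)$ does not act with rank one when $p\geq5$. Theorem~\ref{thB} gives the exact threshold for all restricted simple Lie algebras.

Rational actions of finite group schemes were studied by Brion~\cite{Bri22,Bri} and, mainly in the commutative case, by Gouthier~\cite{Gou}. Dolgachev and Duncan~\cite[\S2.3]{DD} asked which infinitesimal group schemes act on rational surfaces. Martin and Stadlmayr~\cite{MS} studied vector fields on del Pezzo surfaces with rational double points, where characteristic $5$ is also exceptional.

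On the algebraic side, we use the classification of simple Lie algebras by Block, Wilson, Strade and Premet, the filtration defined by a subalgebra, and Kostrikin's sandwich elements; see~\cite{PS06,Str04}. Maximal graded subalgebras of Cartan type algebras were studied by Melikyan~\cite{Mel05}. We need only the largest ones containing the negative part, and we determine their dimension directly.

\subsection{Toward the space Cremona group}
We do not classify the maximal connected subgroup schemes of $\Bir(\P^3)$, nor those of $\Bir(\P^2)$ for $p\leq3$. By Theorem~\ref{thB} and Proposition~\ref{prop:jets}, for $p\geq5$ the only simple Lie algebras of vector fields on threefolds are $\fsl_2$, $\fsl_3$, $\fsl_4$, $\mathfrak{sp}_4$ and, when $p=5$, the Witt algebra. Theorem~\ref{thC} shows that any classification for $p=3$ must involve arbitrary functions, already in the plane.

\section{Preliminaries}\label{sec:prelim}

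\subsection{Notation}
Varieties are integral and separated. Lie algebras are finite-dimensional, except for spaces of all derivations or vector fields. A Lie algebra is \emph{semisimple} if its solvable radical $\Rad$ is zero. We write $G[F^r]$ for the Frobenius kernels of a group scheme $G$. Automorphism groups, kernels and stabilizers carry their scheme structures. We use freely the equivalence between group schemes of height one and restricted Lie algebras~\cite[II, \S7]{DG70}.

By~\cite{Bri22}, a subgroup scheme $G$ of $\Bir(X)$ acts regularly on a variety birational to $X$. Every $G_\red$-stable open subset of that variety is $G$-stable, and we shrink to such subsets without comment. In particular, we may assume $X$ smooth. We have $G=G_\red\cdot G[F^r]$ for large $r$. If $X$ is rational and $G$ is connected, then $G$ is affine. If moreover $G_\red$ is solvable, there is a stable affine open subset.

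Let $K$ be a finitely generated extension of $\k$. The \emph{rank} $\rho$ of a Lie algebra $\g\subset\Der_\k K$ is defined by $[K:K^\g]=p^\rho$. We have
\[
\dim_KK\g\leq\rho\leq\operatorname{trdeg}_\k K.
\]
By Jacobson's correspondence, the first inequality is an equality if $\g$ is closed under $p$-th powers.

\subsection{Enlarging a group scheme}
In this subsection, $X$ is a rational variety and $G$ is a connected subgroup scheme of $\Bir(X)$ acting regularly on $X$. An infinitesimal group scheme $N$ acting on $X$ and normalized by $G$ gives an action of $N\rtimes G$. If $G$ is maximal, it therefore contains the image of $N$.

\begin{lemma}\label{lem:etale}
Let $G'$ be a connected affine group scheme acting faithfully on a variety $Y$, with $G'_\red$ transitive. Assume that some $\G_m\subset G'$ preserves an affine open subset $Y'\subset Y$ and grades $\O(Y')$ in degrees $\geq0$, with $\k$ in degree $0$.

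Let $f\colon X\dashrightarrow Y$ be generically \'etale and equivariant for a homomorphism $\varphi\colon G\to G'$. If $G$ is maximal, then $f$ is birational and $\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $f$ is an \'etale morphism. The action of $G'[F^r]$ lifts uniquely to $X$, and by uniqueness the lift is normalized by $G$. Hence $\varphi(G)$ contains $G'[F^r]$ for all $r$, so $\varphi(G)=G'$. It follows that $G_\red$ has an open orbit $X_0$, which is finite and \'etale over $Y$.

A multiple of the given one-parameter subgroup lifts to $G_\red$. The preimage of $Y'$ in $X_0$ is then the spectrum of a graded domain which is finite over $\O(Y')$. This domain has no element of negative degree and equals $\k$ in degree $0$. The fiber over the fixed point of $Y'$ is thus a single point, and it is reduced. So $f$ is birational, and $\ker\varphi$ is trivial by faithfulness.
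\end{proof}

The lemma applies to $Y=\P^1$, $\P^2$ and $\P^1\times\P^1$, with $G'=\Autz(Y)$.

\begin{lemma}\label{lem:abelian}
Assume that $X$ is quasi-affine of positive dimension. Then $G$ is not maximal in each of the following cases:
\begin{enumerate}
\item there is a $G$-invariant rational vector field $D\neq0$ with $D^p=D$;
\item $\Lie(G)$ has a nonzero abelian $G$-submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a nonzero $G$-submodule $\fa\subset H^0(X,T_X)$ on which brackets and $p$-th powers vanish. Indeed, $\O(X)^p\cdot\fa$ has the same properties. It is infinite-dimensional and is a union of finite-dimensional $G$-submodules. One of these is not contained in $\Lie(G)$, and it defines an action of some $\alpha_p^d$ normalized by $G$.

(1) We may assume $D$ regular. For some $j\in\F_p^\times$, the eigenspace $E=\{f\in\O(X)\mid Df=jf\}$ is nonzero. The $G$-module $\fa=E\cdot D$ is abelian. For $f\in E$, Hochschild's formula gives
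\[
(fD)^p=f^pD^p+(fD)^{p-1}(f)\,D=\bigl(1+(p-1)!\,j^{p-1}\bigr)f^pD=0.
\]

(2) Let $\fa$ be the given submodule. It is an abelian ideal, so the $p$-th powers of its elements lie in the center $\mathfrak z$ of $\Lie(G)$. If they all vanish, we are done. Otherwise $\mathfrak z\neq0$, and we consider the decreasing sequence of $G$-submodules $\mathfrak z^{p^e}$. If it reaches $0$, its last nonzero term is as required. If not, it stabilizes at the Lie algebra of a normal subgroup scheme $\mu_p^d$ with $d\geq1$. This subgroup scheme is central because $G$ is connected, and (1) applies.
\end{proof}

An ideal preserved by all automorphisms need not be preserved by a non-reduced group scheme. We shall use the following criterion.

\begin{lemma}\label{lem:rigid}
Assume that $p\neq2$. Let $I$ be an ideal of a Lie algebra $\m$. Suppose that $I$ is perfect, or that $I$ is abelian and $\m/I$ is simple. Then $I$ is stable under $\Autz(\m)$, and in particular under all derivations of $\m$.
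\end{lemma}

\begin{proof}
We show that $I$ is an isolated reduced point of the scheme of ideals, respectively of abelian ideals. A tangent vector is a morphism of $\m$-modules $\phi\colon I\to\m/I$. It kills $[I,I]$, which settles the first case. In the second case it also satisfies $[\phi a,b]+[a,\phi b]=0$ for $a,b\in I$. Applying $\phi$ gives $2[\phi a,\phi b]=0$. So $\phi(I)$ is an abelian ideal of $\m/I$, and $\phi=0$.
\end{proof}

\subsection{The generic stabilizer}\label{sec:stab}
Let $\g\subset\Der_\k K$, with $K=\k(X)$, and let $L=\g\otimes K$ with its $K$-linear bracket. The algebra $\g$ acts on $L$ by
\[
\xi*(\eta\otimes f)=[\xi,\eta]\otimes f+\eta\otimes\xi(f).
\]
We call a $K$-subspace of $L$ \emph{covariant} if it is stable under this action. For a covariant subspace $E$, the values $u(x)\in\g$, with $u\in E$ and $x\in X(\k)$ general, span an ideal of $\g$. Indeed, their span $E_0$ is the smallest subspace with $E\subset E_0\otimes K$, and the second term in the formula preserves $E_0\otimes K$.

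The \emph{generic stabilizer} $\h$ is the kernel of the evaluation map $L\to\Der_\k K$. It is a covariant subalgebra of codimension at most $\rho$. It defines the \emph{stabilizer map} $X\dashrightarrow\Gr(\g)$, $x\mapsto\h_x$, to a Grassmannian. This map is equivariant for every group scheme which acts on $X$ and preserves $\g$.

Put $V=L/\h$ and
\[
L_{-1}=L,\qquad L_0=\h,\qquad L_{j+1}=\{u\in L_j\mid[u,L]\subset L_j\}\quad(j\geq0).
\]
These subspaces are covariant and satisfy $[L_i,L_j]\subset L_{i+j}$. The quotient $L_j/L_{j+1}$ embeds in $\operatorname{Hom}(V^{\otimes(j+1)},V)$ as an $\h$-module.

\begin{proposition}\label{prop:jets}
Assume that $p$ is odd and that $\g$ is semisimple.
\begin{enumerate}
\item We have $L_2=0$.
\item If $p\geq5$ and $\g$ is simple and not classical, then $L_1=0$. In particular, $\dim\g\leq\rho^2+\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
The minimal ideals of $\g$ are pairwise non-isomorphic simple $\g$-modules. So every nonzero ideal of $L$ contains $\m\otimes K$ for some minimal ideal $\m$ of $\g$, and cannot lie in $\h$. Hence the ideal $\bigcap_jL_j$ is zero. Suppose that the last nonzero term is $L_r$ with $r\geq1$, and let $\delta=\ad c$ with $c\in L_r$.

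(1) If $r\geq2$, then $\delta^2L\subset L_{2r-1}=0$. The values of the elements of $L_r$ are thus sandwich elements, that is, elements $s$ with $(\ad s)^2=0$. They span a nonzero ideal of $\g$. But for odd $p$ the sandwich elements of a Lie algebra span a nilpotent subalgebra~\cite[\S2.3]{PS06}, a contradiction.

(2) Now $r=1$, so $\delta^3=0$ and $[\delta^2a,\delta^2b]=0$ for all $a,b\in L$. Expanding $\delta^3[a,b]=0$ and dividing by $3$ gives $[\delta^2a,\delta b]+[\delta a,\delta^2b]=0$. Therefore $1+t\delta+\frac12t^2\delta^2$ is an automorphism for all $t$. Specializing at points of $X$, we get $\ad\g\subset\Lie(A)$, where $A=\Autz(\g)_\red$.

Hence $A$ acts irreducibly on $\g$, so it is reductive. Its center acts by scalars preserving the bracket, so it is trivial. Moreover, $\ad\g$ is a simple ideal of $\Lie(A)$ with zero centralizer. Thus $A$ is simple of adjoint type and $\g\simeq[\Lie(A),\Lie(A)]$ is classical, a contradiction.
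\end{proof}

\subsection{Removing the radical}

\begin{proposition}\label{prop:drop}
Let $\g\subset\Der_\k K$ have rank $\rho$, and assume that $\Rad\g\neq0$. Then there are ideals $0\neq I\subset\fs$ of $\g$, with $I$ abelian and $\dim\fs/I\leq1$, such that $\g/\fs$ acts faithfully on some field with rank at most $\rho-1$. In particular, $\g/\Rad\g$ acts faithfully with rank at most $\rho-1$.
\end{proposition}

\begin{proof}
Let $\fa\neq0$ be an abelian ideal, put $K_1=K^\fa$, and write $[K:K_1]=p^r$. The derivations $D^{p^e}$, with $D\in\fa$ and $e\geq0$, commute pairwise. By Jacobson's correspondence they span $\Der_{K_1}K$ over $K$. Choose a basis $D_1,\dots,D_r$ among them. The centralizer of $\fa$ in $\Der_{K_1}K$ is then the abelian algebra $E=\bigoplus_iK_1D_i$.

The algebra $\g$ acts compatibly on $K_1$ and on $E$. It therefore acts on the function field $K'=K_1(t_1,\dots,t_{r-1})$ of the projective space of $E$. It kills $K^\g K'^p$, over which $K'$ has degree $p^{\rho-r}p^{r-1}$. So its rank on $K'$ is at most $\rho-1$.

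The kernel $\fs$ of this action consists of the elements which kill $K_1$ and act on $E$ by a scalar. This scalar lies in $\k$, since it preserves the finite-dimensional space $\fa$. It vanishes exactly on the abelian ideal $I=\g\cap E$. The last assertion follows by iteration.
\end{proof}

\subsection{Simple Lie algebras}\label{sec:simple}
Assume that $p\geq5$. We recall the non-classical restricted simple Lie algebras, with their gradings $\g=\bigoplus\g_i$, and we put $\g_-=\bigoplus_{i<0}\g_i$. The \emph{top monomial} of $\O(m)$ is $\prod x_i^{p-1}$.
\begin{itemize}
\item $W(m)=\{\sum f_i\partial_i\}$ is graded by $\deg x_i=1$. Its subalgebra $S(m)$ is spanned by the fields $D_{ij}(u)=\partial_j(u)\partial_i-\partial_i(u)\partial_j$.
\item $H(2m)$ is spanned by the monomials in $x_1,y_1,\dots,x_m,y_m$ other than the top one, modulo constants. The bracket is $\{f,g\}=\sum(f_{x_i}g_{y_i}-f_{y_i}g_{x_i})$, and $\g_i$ consists of the forms of degree $i+2$.
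\item $K(2m+1)$ is spanned by the monomials in $t,x_i,y_i$, the top one being omitted when $p\mid m+2$. With $X_i=\partial_{x_i}+y_i\partial_t$ and $Y_i=\partial_{y_i}$, the bracket is
\[
[f,g]=\textstyle\sum(X_if\cdot Y_ig-Y_if\cdot X_ig)+fg_t-f_tg.
\]
Here $\g_i$ consists of the forms of weight $i+2$, where $t$ has weight $2$. The part $\g_-$ acts through $\partial_t$, $\partial_{x_i}$ and $\partial_{y_i}+x_i\partial_t$, which commute with all $X_j$ and $Y_j$.
\item For $p=5$, $M=\O(2)\oplus W(2)\oplus\widetilde{W(2)}$, in the variables $x,y$. The elements $\partial_x$, $1$, $\tilde\partial_x$ have degrees $-3$, $-2$, $-1$, and each variable adds $3$ to the degree. The brackets are
\begin{gather*}
[D,\tilde E]=\widetilde{[D,E]}+2\dv(D)\tilde E,\qquad[D,f]=Df-2\dv(D)f,\qquad[f,\tilde E]=fE,\\
[c\tilde\partial_x+d\tilde\partial_y,\ c'\tilde\partial_x+d'\tilde\partial_y]=cd'-dc',\\
[f,g]=2(gf_y-fg_y)\tilde\partial_x+2(fg_x-gf_x)\tilde\partial_y.
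\end{gather*}
\end{itemize}
These gradings are \emph{transitive}: no nonzero element of degree $\geq0$ commutes with $\g_-$. We denote by $G_0$ the reductive group of graded automorphisms generated by the grading torus together with $\GL_m$ (types $W,S$), $\mathrm{Sp}_{2m}$ (types $H,K$) or $\mathrm{SL}_2$ (type $M$). We fix a Borel subgroup $B_0\subset G_0$.

We use the following known facts.
\begin{enumerate}
\item[(F1)] A simple Lie algebra admitting a $p$-map is classical or one of the above~\cite{BW88,PS08}.
\item[(F2)] Every non-classical simple Lie algebra $S$ has a filtration such that $\gr S$ is transitive and contains one of the above algebras, with the same negative part. We call that algebra the \emph{type} of $S$. In type $H(2)$, we have $H(2;\underline n)^{(2)}\subset\gr S\subset CH(2;\underline n)$ for some $\underline n=(n_1,n_2)$. Unless $S=W(1)$, we have $\dim S\geq p^2-2$. See~\cite{PS08} and~\cite[Chapter~6]{Str04}.
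\item[(F3)] For every simple $S$, the algebra $\Der(S)/S$ is solvable. It is zero for $\fsl_2$, $\fsl_3$ and $W(1)$. See~\cite[\S7.1]{Str04}.
\item[(F4)] A minimal ideal of a semisimple Lie algebra is isomorphic to $S\otimes\O(m)$, with $S$ simple and $m\geq0$. Its derivation algebra is $(\Der(S)\otimes\O(m))\rtimes W(m)$~\cite{Blo69}.
\end{enumerate}

\section{Actions of simple Lie algebras in the least dimension}\label{sec:min}
Throughout this section, $p\geq5$.

\subsection{The classical algebras}

\begin{lemma}\label{lem:parabolic}
Let $\g$ be a classical simple Lie algebra or the Lie algebra of a reductive group. A subalgebra stable under a Borel subgroup either contains all root vectors or lies in a standard maximal parabolic subalgebra.
\end{lemma}

\begin{proof}
The subalgebra is the sum of its toral part and of root spaces. Suppose that it lies in no standard maximal parabolic subalgebra. Then for each simple root $\alpha$ it contains $e_{-\beta}$ for some root $\beta\geq\alpha$. One passes from $\beta$ to $\alpha$ through roots by subtracting simple roots, and the structure constants are nonzero since $p\geq5$. So the subalgebra contains $e_{-\alpha}$, and hence also $(\ad e_\alpha)^2e_{-\alpha}=-2e_\alpha$.
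\end{proof}

\begin{lemma}\label{lem:classical}
Let $\g$ be classical and simple. Every proper subalgebra has codimension at least $\mu(\g)$, and those of codimension $\mu(\g)$ are parabolic.
\end{lemma}

\begin{proof}
The number $\mu(\g)$ is the least dimension of a nontrivial flag variety of the adjoint group. The subalgebras of a given codimension form a projective scheme. So the first assertion follows from Borel's fixed point theorem and Lemma~\ref{lem:parabolic}.

In codimension $\mu(\g)$, the same argument shows that each closed orbit is that of a parabolic subalgebra $\fp$. It suffices to prove that this orbit is open. The tangent space at $\fp$ is the space of cocycles $Z^1(\fp,\g/\fp)$. The roots restrict to distinct nonzero forms on the Cartan subalgebra $\mathfrak t$, because $\langle\alpha-\beta,\alpha^\vee\rangle\in\{1,2,3,4\}$ whenever $\alpha\neq\beta$ and $|\alpha|\geq|\beta|$. Modulo coboundaries, a cocycle therefore vanishes on $\mathfrak t$. It is then $\mathfrak t$-equivariant, hence zero. The tangent space thus has dimension at most $\dim\g/\fp$, which is the dimension of the orbit.
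\end{proof}

\subsection{Graded subalgebras containing the negative part}
In this subsection, $\g$ is one of the algebras of Section~\ref{sec:simple}.

\begin{lemma}\label{lem:gen}
The subalgebra $\g_{>0}$ is generated by $\g_1$, except for $W(1)$ and $M$, where it is generated by $\g_1+\g_2$.
\end{lemma}

\begin{proof}
Let $\fk$ be the sum of $\g_{\leq0}$ and of the subalgebra generated as in the statement. It is a subalgebra. Since $\g$ is simple, any nonzero element of highest degree generates $\g$ as a $\g_{\leq0}$-module. So it suffices to find such an element in $\fk$. For $W(1)$ this follows from $[x^2\partial,x^b\partial]=(b-2)x^{b+1}\partial$.

\emph{Type $W(m)$, $m\geq2$.} Brackets with $x_2^2\partial_2$ lead from $x_2^2\partial_1$ to $x_2^{p-1}\partial_1$. If $x_2^{p-1}$ divides $g$ and $a\neq2$, then $[x_ax_2\partial_2,g\partial_1]=-x_ag\partial_1$. So we reach the top monomial.

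\emph{Type $H$.} Write $x=x_1$ and $y=y_1$. The formulas
\[
\{xy^2,y^b\}=by^{b+1},\qquad\{x^2y,x^ay^{p-1}\}=-(a+2)x^{a+1}y^{p-1}
\]
give $x^{p-2}y^{p-1}\in\fk$. If $w$ is another variable and $f$ is the product of $x^{p-2}y^{p-1}$ by a monomial in the other variables, then $\{xyw,f\}=wf$. So $\fk$ contains the quotient $f_0$ of the top monomial by $x$.

\emph{Type $S$.} The same computation applies to the fields $D_{12}(u)$, with $x_3,\dots,x_m$ as parameters. It gives $D_{12}(f_0)\in\fk$. The bracket of $x_1^2\partial_1-2x_1x_3\partial_3$ with this field has highest degree, and its coefficient on $\partial_2$ is $x_1\partial_1f_0\neq0$.

\emph{Type $K$.} We have $[x^3,y^3]=9x^2y^2$ and $[tx,xy^2]=2txy+x^2y^2$, so $txy\in\fk$. The formulas of type $H$ remain valid, and $[txy,f]=tf$ for $f$ as above. Hence $f_0\in\fk$. If $p\mid m+2$, it has highest degree. Otherwise we use $[tx,f_0]=-(m+2)xf_0$.

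\emph{Type $M$.} We have $[\g_1,\g_2]=W(2)_1$, so $W(2)\subset\fk$. Finally, $[x^4y^4\partial_x,y\tilde\partial_y]=x^4y^4\tilde\partial_x$.
\end{proof}

\begin{proposition}\label{prop:graded}
The least codimension of a proper graded subalgebra of $\g$ containing $\g_-$ is $\mu(\g)$. It is attained by the following subalgebra $\q$:
\[
\begin{array}{l|l}
W(1)&\langle\partial,x\partial,x^2\partial\rangle\\
W(m)\ (m\geq2),\ S(m)&\{\sum f_i\partial_i\mid f_m\in\k[x_m]\}\\
H(2m),\ K(2m+1)\neq K(3)&\{f\mid\partial_{y_1}f\in\k[x_1]\}\\
K(3)&\{f\mid\partial_{y_1}^2f=0\}\\
M&\k\,x\partial_x\oplus\k[y]\cdot\langle\partial_x,\partial_y,1,\tilde\partial_x,\tilde\partial_y\rangle
\end{array}
\]
\end{proposition}

\begin{proof}
The case of $W(1)$ follows at once from Lemma~\ref{lem:gen}, and we exclude it. Let $\fk\supset\g_-$ be a proper graded subalgebra. By Borel's fixed point theorem, we may assume that $\fk$ is $B_0$-stable. By Lemma~\ref{lem:parabolic}, there are two cases:
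\begin{enumerate}
\item[(a)] $\fk_0$ lies in a standard maximal parabolic subalgebra $\fp_j$ of $\g_0$;
\item[(b)] $\fk_0$ contains all root vectors of $\g_0$.
\end{enumerate}
Outside type $M$, we also know from Lemma~\ref{lem:gen} that $\fk_1\neq\g_1$.

We use the following remark repeatedly. Let $P$ be a differential operator commuting with the derivations given by $\g_-$. If $Pf$ has no constant term for every $f\in\fk$, then $Pf=0$ for every $f\in\fk$.

In each type, the computation in case (a) identifies $\q$ with the largest graded $\g_-$-stable subspace whose part of degree $0$ lies in a suitable $\fp_j$. Such a subspace is a subalgebra, by the Jacobi identity. So it remains to compute $\dim\q$ and to prove $\dim\fk\leq\dim\q$.

\smallskip
\emph{Types $W$ and $S$.} In case (a), the elements of $\fk$ satisfy $\partial_af_b=0$ for $a\leq j<b$. For $j=m-1$, these equations define $\q$. The map $\sum f_i\partial_i\mapsto f_m$ has an image of dimension $p^m$ on $W(m)$ and $p^m-p$ on $S(m)$, and this image contains $\k[x_m]$. So $\q$ has codimension $p^m-p$, respectively $p^m-2p$. For $j\leq m-2$, we evaluate $\partial_1f_m$ and $\partial_1f_{m-1}$ on the fields $D_{1m}(u)+D_{1,m-1}(v)$. This shows that the codimension is at least $2(p-2)p^{m-1}>p^m$.

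In case (b), consider the weight vectors $x_ax_b\partial_c$ with $c\notin\{a,b\}$. Their weights have multiplicity one in $\g_1$, and each of them generates the $\fsl_m$-module $E$ of quadratic fields of divergence zero. If $\fk$ contains none of them, then $\partial_a^2f_c=0$ on $\fk$ for all $a\neq c$. Hence $\dim\fk\leq m2^{m-1}p\leq\dim\q$. Otherwise $E\subset\fk_1\neq\g_1$, so $\g=W(m)$. Since $\g_1/E$ is simple, $\fk_1=E$. The elements of $\fk$ then have constant divergence, and the codimension is at least $p^m-2$.

\smallskip
\emph{Type $H$.} The algebra $\fp_j$ is spanned by the quadratic monomials other than $y_ay_b$ with $a\leq j$, and $y_ax_b$ with $a\leq j<b$. In case (a), we get $\partial_{y_a}f\in\k[x_1,\dots,x_j]$ for $a\leq j$. Hence
\[
\dim\fk\leq p^{2m-j}+jp^j-1\leq p^{2m-1}+p-1=\dim\q.
\]
In case (b), the module $\g_1$ of cubic forms is simple. So $\fk\subset\g_{\leq0}$, and $\dim\fk\leq2m^2+3m\leq\dim\q$.

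\smallskip
\emph{Type $K$.} Here $\dim\q=2p^2$ if $m=1$, and $\dim\q=p^{2m}+p$ if $m\geq2$. In case (a), for $a\leq j$ the function $Y_af$ is killed by all $Y_b$, and by $X_b$ for $b>j$. If $j<m$, it is also killed by $\partial_t=[Y_m,X_m]$, so it lies in $\k[x_1,\dots,x_j]$. This gives $\dim\fk\leq p^{2m+1-j}+jp^j\leq\dim\q$. If $j=m$, we get $\dim\fk\leq(m+1)p^{m+1}\leq\dim\q$.

In case (b), the cubic forms in the $x_i,y_i$ form a simple submodule $E$ of $\g_1$, and $\g_1/E$ is the standard module. If $\fk_1=E$, then $f_t$ is constant for all $f\in\fk$, so $\dim\fk\leq p^{2m}+1\leq\dim\q$. Otherwise $\fk_1\cap E=0$, and comparing weights gives $X_i^3f=Y_i^3f=0$ on $\fk$. The part of $f$ of lowest ordinary degree is then killed by all $\partial_{x_i}^3$ and $\partial_{y_i}^3$. Hence $\dim\fk\leq9^mp\leq\dim\q$.

\smallskip
\emph{Type $M$.} Here $\dim\q=26$, and $\fk$ is the sum of its intersections with the three summands. Let $f$, $D=a\partial_x+b\partial_y$ and $\tilde E=c\tilde\partial_x+d\tilde\partial_y$ lie in $\fk$. Taking brackets with $\tilde\partial_x$ and $\tilde\partial_y$, we find that $\fk$ contains
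\[
f\partial_x,\quad f\partial_y,\quad c,\quad d,\quad(a_x+2b_y)\tilde\partial_x-b_x\tilde\partial_y,\quad-a_y\tilde\partial_x+(2a_x+b_y)\tilde\partial_y.
\]
In case (a), we may assume that $b_x=0$ for all $D\in\fk$. We obtain successively $f_x=0$, then $c_x=d_x=0$, then $a_{xx}=a_{xy}=0$. These equations define $\q$.

In case (b), either $\fk_1=0$ and $\dim\fk\leq9$, or $\fk_1=\g_1$. In the latter case, $\fk_2$ contains $[x,y]=-2(x\tilde\partial_x+y\tilde\partial_y)$. The quotient of $\g_2$ by this line is simple, so $\fk_2$ equals this line by Lemma~\ref{lem:gen}. Thus $c_y=d_x=c_x-d_y=0$, which leaves three dimensions for $\tilde E$. The list above then shows that $a$, $b$ and $f$ have degree at most $2$. Hence $\dim\fk\leq3+12+6<26$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $\g$ be one of the algebras of Section~$\ref{sec:simple}$. Let $\fl$ be a filtered Lie algebra such that $\gr\fl$ is transitive and contains $\g$, with the same negative part. Assume that $\fl\subset\Der_\k K$ has rank $\rho$ and generic stabilizer $\h$. Then:
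\begin{enumerate}
\item $\gr\h$ is normalized by $\g_-$;
\item $\rho\geq\mu(\g)$, and the inequality is strict if $\gr\h\supset\g\otimes K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $u\in\h$ have filtration degree $j$, and let $\xi\in\fl$ have degree $-i<0$. Differentiating the coefficients of $u$ along $\xi$ does not lower the degree. So the class of $\xi*u\in\h$ in degree $j-i$ is the bracket of the classes of $\xi$ and $u$.

(2) We use induction on $\rho$, for all algebraically closed ground fields at once. Put $\fk=\gr\h\cap(\g\otimes K)$.

Suppose that $\fk\neq\g\otimes K$. By (1), $\fk+\g_-\otimes K$ is a graded subalgebra. It is proper: otherwise $\fk$ would contain $\g_{\geq0}$, and then also $[\g_-,\g_0]=\g_-$. Its codimension is at most $\rho$. So $\rho\geq\mu(\g)$ by Proposition~\ref{prop:graded}, applied over $\bar K$.

Suppose now that $\fk=\g\otimes K$. Then $\bar\h=\h\otimes_K\bar K$ satisfies the hypotheses on $\fl$. For a nonzero ideal $J$ of $\bar\h$, transitivity shows that $\gr J$ meets the negative part, so it contains $\g$. Hence $\bar\h$ is semisimple, and so is $\fl$ for the same reason. By Proposition~\ref{prop:jets}(1), the kernel of the action of $\bar\h$ on the projective space of $V\otimes_K\bar K$ is solvable, so it is zero. This action has rank at most $\rho-1$, and by induction $\rho-1\geq\mu(\g)$.
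\end{proof}

\subsection{Rational models and proof of Theorem~\ref{thB}}\label{sec:proofB}
Let $\g$ be one of the algebras of Section~\ref{sec:simple}, and let $N$ be the corresponding group scheme of height one. Let $U$ be the reduced identity component of the group of automorphisms $\phi$ such that $\phi-1$ raises degrees. Put $A=U\rtimes G_0$.

\begin{lemma}\label{lem:integrate}
We have $\g_{>0}\subset\Lie(U)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gen}, it suffices to treat generators of the $G_0$-module $\g_1$, and also $\g_2$ for $W(1)$ and $M$.

In type $W$, we use the substitutions $x_i\mapsto x_i+sf_i$, where $s$ is a parameter. In types $S$ and $H$, we use $x_1\mapsto x_1+sx_2^2$ and $y_1\mapsto y_1+sx_1^2$, respectively. In type $K$, the substitutions $t\mapsto t+sx_1^3$ and $t\mapsto(1+sx_1)t$ extend to substitutions fixing the $x_i$ and preserving $dt-\sum y_idx_i$ up to a unit. They account for $x_1^3$ and $tx_1$.

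In type $M$, the group $H^2(M,M)$ is spanned by five cocycles of negative degree~\cite{Viv09}. So there is no obstruction to extending a derivation $\delta$ of degree $j>0$ to a family of automorphisms $1+s\delta+\sum_{i\geq2}s^i\delta_i$, with $\delta_i$ of degree $ij$. The sum is finite for degree reasons.
\end{proof}

Put $n=\mu(\g)$, and let $Y=A\cdot\q\subset\Gr(\g)$ be the reduced orbit. By Proposition~\ref{prop:graded}, $\q$ is its own normalizer. By Lemma~\ref{lem:integrate}, $\g\subset\q+\Lie(A)$. So the vector fields defined by $\g$ on $\Gr(\g)$ are tangent to $Y$ and span a subbundle of rank $n$ of $T_Y$. Thus $N$ acts on $Y$, and the stabilizer map is the inclusion $Y\subset\Gr(\g)$.

The quotient $\pi\colon Y\to Y_0=Y/N$ is an $A$-equivariant flat homeomorphism of degree $p^n$ between smooth varieties. Its differential has corank $n$. Since $B_0$ fixes $\q$, a connected unipotent subgroup of $A$ has an open orbit in $Y_0$. This orbit is an affine space $\A^d$.

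\begin{lemma}\label{lem:slice}
Let $\Lambda\subset Y_0$ be a rational subvariety of dimension $n$ which is transversal to the image of $d\pi$ at some smooth point. Then a dense open subset $X_\Lambda$ of $\pi^{-1}(\Lambda)$ is a smooth rational variety of dimension $n$, on which $N$ acts faithfully.
\end{lemma}

\begin{proof}
The scheme $\pi^{-1}(\Lambda)$ is irreducible and $N$-stable, and it is smooth over the transversal locus. Its function field $K$ has degree $p^n$ over $\k(\Lambda)$ and satisfies $K^p\subset\k(\Lambda)$. So $K=\k(\Lambda)^{1/p}$ is rational. The action has rank $n>0$, so it is faithful because $\g$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thB}$]
Clearly (2) implies (1). By (F1), Lemma~\ref{lem:classical} and Proposition~\ref{prop:lower}, (1) implies (3). To prove that (3) implies (2), we may assume $n=\mu(\g)$, by taking a product with an affine space. A classical algebra acts on a flag variety of dimension $\mu(\g)$. For the other algebras, we apply Lemma~\ref{lem:slice} to a general affine subspace of $\A^d$ of dimension $n$.
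\end{proof}

\begin{remark}\label{rk:witt}
For $\g=W(1)$, we have $\Aut(\g)=G_W$ as group schemes~\cite{Wat71}, and $G_W=N\cdot A$. The orbit $Y=Y_W$ is that of $U$, and $\O(Y_W)\subset\O(U)$ is positively graded. So $Y_W\simeq\A^{p-3}$, and Lemma~\ref{lem:etale} applies to $(G_W,Y_W)$.
\end{remark}

\section{The plane Cremona group}\label{sec:plane}
Throughout this section, $p\geq5$.

\subsection{Perfect Lie algebras of rank at most two}

\begin{lemma}\label{lem:rank2}
Let $\m\neq0$ be a perfect Lie algebra acting faithfully with rank $\rho\leq2$. Then one of the following holds:
\begin{enumerate}
\item $\m\simeq\fsl_2$;
\item $\rho=2$, and either $\m\simeq\fsl_3$, or $p=5$ and $\m\simeq W(1)$;
\item $\rho=2$, and $\m$ has a nonzero abelian ideal stable under $\Autz(\m)$.
\end{enumerate}
More precisely, $(1)$ holds if $\rho=1$, while for $\rho=2$ we claim the alternative only under the additional assumption that $\m$ has no proper nonzero perfect ideal.
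\end{lemma}

\begin{proof}
If $\m$ is simple and not classical, then $\dim\m\leq\rho^2+\rho\leq6$ by Proposition~\ref{prop:jets}. So (F2) and Theorem~\ref{thB} give (1) or (2) for every simple $\m$.

Let $\rho=1$. By Proposition~\ref{prop:drop}, every non-solvable subalgebra of $\m$ is semisimple. A minimal ideal $J$ of $\m$ is therefore semisimple. The minimal ideals of $J$ are perfect, so they are ideals of $\m$ by Lemma~\ref{lem:rigid}. Hence $J$ is simple, and $J\simeq\fsl_2$. Its centralizer is zero, since $J\oplus\k\xi$ is not semisimple. By (F3), $\m=J$.

Let $\rho=2$, and suppose that $\m$ is not simple. By the additional assumption, its minimal ideals are abelian. Take $I\subset\fs$ as in Proposition~\ref{prop:drop}. By the case of rank one, $\m/\fs\simeq\fsl_2$. Then $\m/I$ is a perfect central extension of $\fsl_2$, so $\m/I\simeq\fsl_2$. Lemma~\ref{lem:rigid} gives (3).
\end{proof}

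\begin{corollary}\label{cor:minimal}
Let $G$ be a connected group scheme acting faithfully on a surface. A minimal $G$-submodule of $\Lie(G)$ is abelian, or isomorphic to $\fsl_2$ or $\fsl_3$, or, when $p=5$, isomorphic to $W(1)$.
\end{corollary}

\begin{proof}
If such a submodule is not abelian, it is perfect. By Lemma~\ref{lem:rigid} it has no proper nonzero perfect ideal. Case (3) of Lemma~\ref{lem:rank2} is excluded by minimality.
\end{proof}

\subsection{The quasi-affine case}

\begin{lemma}\label{lem:toral}
Let $G$ act on a surface $X$, and let $\m\simeq\fsl_2$ be a $G$-stable restricted subalgebra of $\Lie(G)$ of rank two. If the line $\h_x\subset\m$ is nilpotent for general $x$, then there is a $G$-invariant rational vector field $D\neq0$ with $D^p=D$. It is tangent to the fibers of the stabilizer map.
\end{lemma}

\begin{proof}
Let $\mathfrak b_x$ be the normalizer of $\h_x$. Define $D(x)\in\mathfrak b_x/\h_x\subset\m/\h_x=T_xX$ as the class acting as the identity on $\h_x$. This construction is $G$-equivariant.

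Let $N\subset G$ be the subgroup scheme of height one with Lie algebra $\m$. The first Frobenius neighborhood of a general point $x$ is the orbit $N/N_x$. The field $D$ restricts to an $N$-invariant vector field on it, and such a field is determined by its value at $x$. So $D$ comes from right translation by a toral element of $\mathfrak b_x$, and $D^p-D$ vanishes at $x$.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $G$ be a connected affine group scheme acting faithfully on a quasi-affine surface $X$. Let $f\colon X\to\P^1$ be a smooth morphism, equivariant for a homomorphism $G\to\PGL_2$ with \'etale kernel $C$. Then there exists one of the following:
\begin{enumerate}
\item a map $f'\colon X\dashrightarrow\P^1$, equivariant for some homomorphism $G\to\PGL_2$, such that $(f,f')$ is generically \'etale;
\item a $G$-invariant rational vector field $D\neq0$, tangent to the fibers of $f$, with $D^p=D$.
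\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a coordinate on $\P^1$ and $K=\k(X)$. The algebra $\Lie(G)$ embeds in $\fsl_2$, and we distinguish three cases.

\emph{First case: $\Lie(G)\neq\fsl_2$.} The image $\bar G$ of $G$ is connected and normalizes its Lie algebra. It is therefore contained in a Borel subgroup, say $\G_a\rtimes\G_m$. We may assume that $X$ is affine and that $f(X)\subset\A^1$. Let $\bar U=\bar G\cap\G_a$, with preimage $U\subset G$. Descent along the torsor $\A^1\to\A^1/\bar U$ gives
\[
\O(X)^C=\k[x]\otimes_{\k[x]^{\bar U}}\O(X)^U.
\]
Since $K$ is separable over $K^C$, a nonzero $\k(x)$-derivation $\partial$ of $K$ cannot kill $\O(X)^U$. This algebra is spanned by eigenvectors of the diagonalizable group scheme $G/U$. An eigenvector $f'$ with $\partial f'\neq0$ gives (1).

\emph{Second case: $\Lie(G)=\fsl_2$ has rank two.} The stabilizer of a general point $z$ is a line in the Borel subalgebra of $f(z)$. If it is nilpotent, Lemma~\ref{lem:toral} gives (2). Otherwise it lies in exactly one other Borel subalgebra, which defines $f'(z)$. The map $(f,f')$ is equivariant, and $\fsl_2$ spans the tangent spaces of $\P^1\times\P^1$ off the diagonal. This gives (1).

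\emph{Third case: $\Lie(G)=\fsl_2$ has rank one.} Put $N=G[F]$. Then $[K:K^N]=p$, so $K=K^N\otimes_{\k(x^p)}\k(x)$. A subgroup scheme acting trivially on $K^N\supset K^p$ has height one, so $G/N$ acts faithfully on $X/N$. Thus $G/N$ and the induced map $X/N\to\P^1/N\simeq\P^1$ satisfy the hypotheses of the lemma. Each $\k(x^p)$-derivation of $K^N$ extends uniquely to a $\k(x)$-derivation of $K$. So (1) or (2) for $X/N$ implies the same for $X$.

It remains to see that the third case cannot recur indefinitely. If it did, $G\to\PGL_2$ would be an \'etale isogeny, and the general orbits of $G[F^j]$ would have length $p^j$ for all $j$. No $G$-orbit is a curve, because such a curve would be complete. So $G$ has an open orbit $G/H$ with $\dim H=1$. Its $G[F^j]$-orbits have length $p^{3j}/|H[F^j]|$, which grows like $p^{2j}$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:qaff}
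Let $G$ be a maximal connected subgroup scheme of $\Bir(\P^2)$ acting regularly on a quasi-affine model $X$. Then $p=5$ and $G$ is conjugate to $G_W$.
\end{proposition}

\begin{proof}
There is no equivariant generically \'etale map from $X$ to $\P^2$ or to $\P^1\times\P^1$. Otherwise, Lemma~\ref{lem:etale} would give $G_\red$ a complete open orbit. By Lemma~\ref{lem:abelian}, there is no invariant field $D\neq0$ with $D^p=D$, and $\Lie(G)$ has no nonzero abelian submodule.

Let $\m$ be a minimal $G$-submodule of $\Lie(G)$. By Corollary~\ref{cor:minimal}, it is $\fsl_2$, $\fsl_3$ or $W(1)$. Let $\xi\mapsto\xi^{[p]}$ be its intrinsic $p$-map. The elements $\xi^p-\xi^{[p]}$ centralize $\m$ and span an abelian $G$-submodule. So they vanish, and $\m$ is a restricted subalgebra. Let $f$ be its stabilizer map.

If $\m=\fsl_3$, then $f$ takes values in $\P^2$ by Lemma~\ref{lem:classical}. It is generically \'etale because $\m$ spans the tangent spaces of $\P^2$. This is excluded.

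If $\m=\fsl_2$ has rank two, then $\h_x$ is not nilpotent, by Lemma~\ref{lem:toral}. So $\m$ spans the tangent space of $\P(\m)=\P^2$ at $f(x)$, and $f$ is generically \'etale. This is excluded as well.

If $\m=\fsl_2$ has rank one, then $f$ is a smooth map to $\P^1$. Let $C$ be the kernel of $G\to\Aut(\m)=\PGL_2$. By Lemma~\ref{lem:vertical}, $\Lie(C)\neq0$. A minimal $G$-submodule $\m'$ of $\Lie(C)$ is tangent to the fibers of $f$, so it is another $\fsl_2$ of rank one. It commutes with $\m$. The two stabilizer maps then give an equivariant generically \'etale map to $\P^1\times\P^1$, which is excluded.

Hence $p=5$ and $\m=W(1)$. The generic stabilizer has dimension $3$. By Proposition~\ref{prop:lower}(1), its associated graded algebra is $\q=\langle\partial,x\partial,x^2\partial\rangle$. The stabilizer of a general point thus contains a field $(x+\cdots)\partial$, which a substitution in $U$ transforms into $x\partial$. Since $\ad(x\partial)$ has distinct eigenvalues on $W(1)$, the stabilizer is transformed into $\q$. So $f$ takes values in $Y_W$, and it is generically \'etale. We conclude by Lemma~\ref{lem:etale} and Remark~\ref{rk:witt}.
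\end{proof}

\subsection{Proof of Theorem~\ref{thA}}\label{sec:proofA}
Let $G$ be a connected subgroup scheme of $\Bir(\P^2)$. We may assume that $G_\red\subset\Autz(S)$, where $S=\P^2$ or $S=\F_a$ with $a\neq1$. Let $S'$ be the complement of the negative section if $a\geq2$, and $S'=S$ otherwise. An equivariant birational map between two models of $G_\red$ is an isomorphism between stable open subsets. So $G$ acts regularly on a $G_\red$-stable open subset of $S'$.

\smallskip
\emph{Step 1: if $G_\red$ preserves no curve of $S'$, then $G\subset\Autz(S)$.}
In this case $G_\red$ has an open orbit $X$ with finite complement in $S'$. We claim that $H^0(X,T_X)=H^0(S',T_{S'})$ equals $\Lie\Autz(S)$. This is clear if $S'=S$.

Otherwise $S'$ is the total space of $\O_{\P^1}(a)$, and we decompose under the scaling of the fibers. Weights $-1$ and $0$ contribute dimensions $a+1$ and $4$. Weight $j\geq1$ contributes the sections of an extension of $\O(2-ja)$ by $\O(-ja)$. These vanish unless $(a,j)=(2,1)$. In that case the connecting map $H^0(\O)\to H^1(\O(-2))$ is multiplication by $c_1(\O(2))=2\neq0$, so they vanish again. The total is $a+5=\dim\Aut(\F_a)$, which proves the claim.

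Let $R$ be a local Artin $\k$-algebra, and let $\phi$ be an automorphism of $X_R$ reducing to the identity. Then $\phi\in\Autz(S)(R)$, by induction on the length of $R$. Indeed, $\Autz(S)$ is smooth, and two lifts across a small extension differ by a vector field on $X$. Hence $G[F^r]\subset\Autz(S)$ for all $r$, and $G\subset\Autz(S)$.

Since $\Autz(S)$ is maximal among smooth connected groups, this also shows that the groups (1) and (2) of the theorem are maximal.

\smallskip
\emph{Step 2: if $G$ is maximal and $G_\red$ preserves an irreducible curve $\Gamma\subset S'$, then $G$ is as in $(3)$.}
If $S\neq\F_0$, then $S'$ is open in $\P^2$ or in $\P(1,1,a)$, so $S'\setminus\Gamma$ is quasi-affine. If $S=\F_0$, the same holds unless $\Gamma$ is a fiber. Two invariant fibers of different rulings also have an affine complement. In all these cases, Proposition~\ref{prop:qaff} applies.

There remains the case where $S=\F_0$ and $G_\red$ contains $\PGL_2\times\{1\}$ and preserves $\P^1\times\{\infty\}$. Then $G$ acts on $X=\P^1\times B$, with $B\subset\A^1$ open. It acts on $B=\operatorname{Spec}\O(X)$ through a quotient $G_B$. The intersection of $\Lie(G)$ with $\fsl_2\otimes\O(B)$ has the form $\fsl_2\otimes E$, where $E$ is a finite-dimensional subalgebra of $\O(B)$. So $E=\k$. The first projection is the stabilizer map of this $\fsl_2$, hence it is equivariant, and $G\subset\PGL_2\times G_B$.

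But $G_B$ is not maximal in $\Bir(B)$. If it is nontrivial, a minimal submodule of its Lie algebra is abelian or $\fsl_2$, by Lemma~\ref{lem:rank2}. In the first case we apply Lemma~\ref{lem:abelian}. In the second we apply Lemma~\ref{lem:etale} to the stabilizer map $B\to\P^1$. So $G$ is not maximal, and this case does not occur.

\smallskip
\emph{Step 3: $G_W$ is maximal if $p=5$.}
Let $G\supset G_W$ be connected. By Proposition~\ref{prop:drop} and Theorem~\ref{thB}, a Lie algebra of vector fields on a surface containing a copy of $W(1)$ is semisimple. In particular, every such copy has zero centralizer.

A minimal $G$-submodule $\m$ of $\Lie(G)$ is therefore $\fsl_2$, $\fsl_3$ or $W(1)$, and $\Lie(G_W)$ acts nontrivially on it. By (F3), $W(1)$ embeds in $\m$. Nontrivial $W(1)$-modules have dimension at least $p-1=4$~\cite{Cha41}, so $\m\simeq W(1)$. Its centralizer is zero, and (F3) gives $\Lie(G)=\m=\Lie(G_W)$. The stabilizer map is the identity of $Y_W$, and it is equivariant for $G\to\Aut(\m)=G_W$. Hence $G=G_W$.\qed

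\section{Finite maximal subgroup schemes}\label{sec:finite}
Throughout this section, $p$ is odd, and $\g$ and $n$ are as in Theorem~\ref{thC}.

\subsection{The homogeneous space}
For $p\geq5$, we keep the notation $N,A,\q,Y,Y_0$ of Section~\ref{sec:proofB}. The automorphisms of $H(2)$ come from substitutions preserving $dx\wedge dy$ up to a constant~\cite[\S7.3]{Str04}. So $A=\Autz(\g)_\red$.

For $p=3$, we view $\g$ as the seven-dimensional ideal of $\Lie(G_2)$ generated by the short root vectors. Then $A=\Autz(\g)_\red$ is the group $G_2$~\cite{Ste61}. Let $P\subset G_2$ be the maximal parabolic subgroup whose Levi factor has a short root, and put $\q=\g\cap\Lie(P)$. Then $\q$ has codimension $2$ in $\g$. It acts on $\g/\q$ through $\fsl(\g/\q)$, with a kernel of dimension $2$. In particular, $\q$ is its own normalizer. We define $N$, $Y=A\cdot\q$ and $Y_0$ as before, and Lemma~\ref{lem:slice} holds with the same proof.

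\begin{lemma}\label{lem:big}
We have $\dim Y>n$. Moreover, $\g$ does not act faithfully with rank less than $n$.
\end{lemma}

\begin{proof}
Let $p=3$. Then $\dim Y=5$. In rank one, the centralizer of a nonzero derivation is abelian, whereas $\mathfrak{psl}_3$ contains a Heisenberg algebra.

Let $p\geq5$. The second assertion is Proposition~\ref{prop:lower}. The substitutions $x\mapsto x+sy^{p-1}$ show that $\delta=y^{p-1}\partial_x$ lies in $\Lie(A)$. Since $\delta(x)=y^{p-1}\notin\q$, it defines a nonzero tangent vector to $Y$ at $\q$. Its weight under the diagonal torus of $\GL_2$ is that of the missing Hamiltonian $y^p$, which does not occur in $\g$. So this vector does not lie in $\g/\q$.
\end{proof}

\subsection{Lie algebras containing \texorpdfstring{$\g$}{g}}

\begin{proposition}\label{prop:over}
There is a number $d_0$, depending only on $p$, with the following property. Let $X=X_\Lambda$ be as in Lemma~$\ref{lem:slice}$, and assume that its closure in $\Gr(\g)$ has degree greater than $d_0$. Then $\g$ is an ideal with zero centralizer in every Lie algebra $\g'$ with $\g\subset\g'\subset\Der_\k\k(X)$.
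\end{proposition}

\begin{proof}
Put $K=\k(X)$. By Proposition~\ref{prop:drop} and Lemma~\ref{lem:big}, we have:
\begin{itemize}
\item[$(*)$] a Lie algebra in $\Der_\k K$ containing a copy of $\g$ is semisimple. In particular, every copy of $\g$ has zero centralizer.
\end{itemize}

\emph{The case $p=3$.} We use the notation of Section~\ref{sec:stab} for $\g$, and add primes for $\g'$. Both algebras span $\Der_\k K$, so $V=V'$, $L'=L+\h'$ and $L_1\subset L'_1$. By Proposition~\ref{prop:jets}(1), the action of $\h'$ on $L'_1\subset\operatorname{Hom}(V\otimes V,V)$ factors through $\mathfrak{gl}(V)=\fsl(V)\oplus K$. The subspace $L_1$ is stable under $\fsl(V)$, which is the image of $\h$, and under scalars. Hence $[\h',L_1]\subset L_1$, and $L_1$ acts trivially on $L'/L$. Since $L_1\neq0$ and $L$ is simple, $L$ acts trivially on $L'/L$. So $\g$ is an ideal.

\smallskip
\emph{The case $p\geq5$.} Let $I=S\otimes\O(m)$ be a minimal ideal of $\g'$, as in (F4). Let $s\in\O(m)$ be the top monomial. The generic stabilizer of $I$ does not contain $S\otimes s$. So there are a linear form $\lambda$ on $I\otimes K$ vanishing on the stabilizer, and elements $a,b\in S$, with $\lambda([a,b]\otimes s)\neq0$. The alternating form $\lambda([u,v])$ is nondegenerate on $\langle a,b\rangle\otimes\O(m)\otimes K$, so it has rank at least $2p^m$. The stabilizer is isotropic for it. Hence $p^m\leq n<p^2$, and $m\leq1$.

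By $(*)$, $\g$ acts nontrivially on $I$. By (F3) and (F4), it maps to zero in $\Der(I)/I$, since $\dim\g>\dim W(1)$. So $I$ contains a copy of $\g$. By $(*)$ again, $I=S$ is simple and has zero centralizer. Therefore $\g\subset S$, and $S$ has rank $n$. We show that $S=\g$.

Suppose that $S$ is classical. Since $\g\subset S$, Theorem~\ref{thB} gives $\mu(S)=n$. By Lemma~\ref{lem:classical}, the stabilizer map of $S$ dominates a flag variety $Z$ of dimension $n$. The closure of $X$ in $\Gr(\g)$ is then the image of $Z$ under the rational map $\fp\mapsto\fp\cap\g$. This map is given by sections of $\bigwedge^nT_Z$, so its image has degree at most $(-K_Z)^n$. We exclude this case by taking for $d_0$ the maximum of these finitely many numbers.

So $S$ is not classical. By (F2), Proposition~\ref{prop:lower} and the table in Theorem~\ref{thB}, its type is $W(1)$ or $H(2)$.

In type $W(1)$, the subalgebra $S_{(0)}$ of the filtration is solvable of codimension one. By transitivity, every element outside $S_{(0)}$ has a one-dimensional centralizer. But each monomial of $H(2)$ commutes with another monomial. So $\g\subset S_{(0)}$, which is absurd.

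In type $H(2)$, let $\h$ be the generic stabilizer of $S$, and put $\fk=\gr\h\cap(H(2;\underline n)^{(2)}\otimes K)$. By Proposition~\ref{prop:lower}, $\fk$ is stable under $\partial_x$ and $\partial_y$ and does not contain $H(2)\otimes K$. By Lemma~\ref{lem:gen}, it does not contain all cubic forms. So some nonzero cubic form $P(\partial_x,\partial_y)$ kills $\fk$.

Put $e=n_1+n_2$. The divided power algebra $\O(2;\underline n)$ is free of rank one over $\k[\partial_x,\partial_y]/(\partial_x^{p^{n_1}},\partial_y^{p^{n_2}})$. Hence each linear factor of $P$ over $\bar K$ has a kernel of dimension at most $p^{e-1}$. Allowing for the top monomial, we obtain
\[
n\geq\operatorname{codim}\fk\geq(p-3)p^{e-1}-1.
\]
This forces $e=2$. Then $\dim S\leq\dim CH(2;\underline1)=p^2+2$, so $\dim S/\g\leq4$. Since $\g$ cannot act faithfully on $\P^3$, it acts trivially on $S/\g$. Hence $\g$ is an ideal of $S$, and $S=\g$.
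\end{proof}

\subsection{Proof of Theorem~\ref{thC}}\label{sec:proofC}
Let $X=X_\Lambda$ satisfy the hypothesis of Proposition~\ref{prop:over}, and let $\bar X$ be its closure in $\Gr(\g)$. Let $G_\Lambda$ be the identity component of the stabilizer of $\bar X$ in the group scheme $\Aut(\g)$. It contains $N$. It acts faithfully on $\bar X$, since $\g$ consists of vector fields on $\bar X$. As $X$ is rational, $G_\Lambda$ is a connected subgroup scheme of $\Bir(\P^n)$.

Let $G$ be any connected subgroup scheme of $\Bir(X)$ containing $N$. By Proposition~\ref{prop:over}, $\g$ is the unique minimal ideal of $\Lie(G)$. By Lemma~\ref{lem:rigid}, it is $G$-stable. The stabilizer map of $\g$ is the inclusion $X\subset\Gr(\g)$, and it is equivariant for $G\to\Aut(\g)$. Hence $G\subset G_\Lambda$. This proves that $G_\Lambda$ is maximal.

\smallskip
We now choose $\Lambda$ so that $G_\Lambda$ is finite. Let $\bar A$ be the quotient of $A$ acting faithfully on $Y_0$. Then $\mathfrak v=\Lie(\bar A)$ is a finite-dimensional space of vector fields on $Y_0$. Recall that $Y_0$ contains an open subset $\A^d$, and that $d>n$ by Lemma~\ref{lem:big}. For large $r$, we choose general points $y_1,\dots,y_r\in\A^d$ and general $n$-dimensional subspaces $T_i\subset T_{y_i}Y_0$. They satisfy:
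\begin{enumerate}
\item $T_1$ is transversal to the image of $d\pi$;
\item no nonzero $\xi\in\mathfrak v$ satisfies $\xi(y_i)\in T_i$ for all $i$;
\item no subvariety of $\Gr(\g)$ of dimension $n$ and degree at most $d_0$ contains all the points $\pi^{-1}(y_i)$.
\end{enumerate}
Indeed, each new general pair $(y_i,T_i)$ lowers the dimension of the space of such $\xi$, as long as that space is nonzero. Likewise, the subvarieties in (3) form a bounded family and none contains $Y$. So each new general point lowers the dimension of the family passing through the chosen points.

Let $\Lambda$ be the graph of a polynomial map $\phi\colon\A^n\to\A^{d-n}$ passing through each $y_i$ with tangent space $T_i$. These are finitely many interpolation conditions. The solutions $\phi$ of bounded degree therefore form affine spaces of arbitrarily large dimension. By (1) and (3), $G_\Lambda$ is defined and maximal.

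Suppose that $(G_\Lambda)_\red\subset A$ were nontrivial. Since $\pi$ is bijective, its image in $\bar A$ would be a nontrivial smooth connected group preserving the closure of $\Lambda$. The Lie algebra of this image would contradict (2). Hence $G_\Lambda$ is finite.

\smallskip
Finally, suppose that a birational map conjugates $G_\Lambda$ to $G_{\Lambda'}$. It induces an automorphism of $\g$, the unique minimal ideal of both Lie algebras. Being compatible with the stabilizer maps, this automorphism sends $\bar X_\Lambda$ to $\bar X_{\Lambda'}$. Since $\bar X_\Lambda$ determines $\phi$, the maps $\phi$ giving one conjugacy class form a set of dimension at most $\dim\Aut(\g)$.\qed

\end{document}
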